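\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Dem}{\mathrm{Dem}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leqb}{\leq_\mathsf{B}}
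\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Murphy's Law for the Intersection of Two Matrix Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrix Schubert varieties are Cohen--Macaulay over every field, and their codimensions are inversion numbers. Their intersections are the ASM varieties, which are indexed by the MacNeille completion of Bruhat order. We show that an intersection of just two matrix Schubert varieties can be as complicated as the independence complex of an arbitrary graph. We prove that its depth can depend on the characteristic of the field, and that every dependence allowed by semicontinuity occurs. We prove that computing its codimension is NP-hard; equivalently, it is NP-hard to find a shortest common upper bound of two permutations in Bruhat order. Finally, we prove that intersections of two Knutson--Miller subword complexes realize all finite homotopy types up to suspension. The three results come from one construction, which turns a graph into a pair of permutations.
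\end{abstract}

\maketitle

\section{Introduction}

\subsection{ASM Varieties}
An \dfn{alternating sign matrix} is a square matrix with entries in $\{-1,0,1\}$ in which the nonzero entries of each row and column alternate in sign, beginning and ending with $1$. Write $\ASM_n$ for the set of those of size $n$. We regard $w\in S_n$ as the element of $\ASM_n$ with $1$'s in positions $(i,w(i))$, and we write $\ell(w)$ for its number of inversions. The \dfn{corner sum function} of a matrix $A$ is
\[\rk_A(i,j)=\sum_{a\leq i}\sum_{b\leq j}A_{a,b}.\]
The \dfn{Bruhat order} is defined by $A\leqb A'$ if $\rk_A\geq\rk_{A'}$. Lascoux and Sch\"utzenberger \cite{LS96} identified $\ASM_n$ with the MacNeille completion of $S_n$. The join $x\vee y$ of two permutations has corner sum function $\min(\rk_x,\rk_y)$. Let
\[\Psi(A)=\{w\in S_n:A\leqb w\}.\]

Let $\KK$ be a field, and let $\RR_n$ be the polynomial ring over $\KK$ in the entries of a generic $n\times n$ matrix. The \dfn{ASM ideal} $I_A\subseteq\RR_n$ is generated by the minors of size $\rk_A(i,j)+1$ in the northwest $i\times j$ submatrix, for all $i$ and $j$. Its zero set $X_A$ is an \dfn{ASM variety}. For $w\in S_n$, this is a \dfn{matrix Schubert variety}. Fulton \cite{Fulton} proved that $\RR_n/I_w$ is a Cohen--Macaulay domain of dimension $n^2-\ell(w)$, and Weigandt \cite[Proposition~5.4]{Wei17} proved that the minimal prime decomposition of $I_A$ is
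\begin{equation}\label{eq:primes}
I_A=\bigcap_{w\in\min(\Psi(A))}I_w.
\end{equation}
Note that $I_{x\vee y}=I_x+I_y$ and $X_{x\vee y}=X_x\cap X_y$.

Escobar, Klein, and Weigandt \cite{EKW} set the goal of reading the invariants of $X_A$ from $A$ as easily as one reads those of $X_w$ from $w$. Axelrod-Freed, Hao, Kendall, Klein, and Luo \cite{AFHKKL} singled out codimension and Cohen--Macaulayness as especially hard to assess. We show that the goal is unattainable for depth and (unless $\mathrm{P}=\mathrm{NP}$) for codimension, even when $A$ is the join of two permutations. The term \emph{Murphy's law} for statements of this kind comes from Vakil \cite{Vakil}.

\subsection{Depth}
Defant \cite{Defant}, confirming a conjecture from \cite{EKW}, proved that $X_A$ is Cohen--Macaulay over every field whenever the interval below $A$ in the ASM weak order is graded. This suggests that the depth of $\RR_n/I_A$ might always be determined by $A$ alone.

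There is one general restriction on how the depth can vary with $\KK$. The ideal $I_A$ degenerates to the Stanley--Reisner ideal of a complex that is independent of $\KK$ \cite{KM05,AFHKKL}, and this degeneration preserves depth \cite{CV20}. By Hochster's formula and the universal coefficient theorem, the depth in characteristic $p$ is at most the depth in characteristic $0$, with equality for all but finitely many $p$. Our main theorem says that there are no other restrictions.

\begin{theorem}\label{thm:depth}
Let $\gamma$ be a function from the primes to $\mathbb Z_{\geq0}$ with finite support, and put $\gamma(0)=0$. There exist integers $n,m$ and permutations $x,y\in S_n$ such that
\[\depth\bigl(\RR_n/(I_x+I_y)\bigr)=m-\gamma(\operatorname{char}\KK)\]
for every field $\KK$.
\end{theorem}

Hashimoto \cite{Hashimoto} showed that the Betti numbers of a single determinantal ideal can depend on the characteristic, but its depth cannot. To our knowledge, no ASM variety whose depth depends on the characteristic was previously known. The varieties that we construct are not equidimensional, so they are not Cohen--Macaulay over any field. We do not settle whether Cohen--Macaulayness of $X_A$ can itself depend on $\KK$.

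\subsection{Codimension}
By \eqref{eq:primes}, the codimension of $X_x\cap X_y$ is the least length of a common upper bound of $x$ and $y$ in $S_n$. Escobar, Klein, and Weigandt \cite{EKW} showed that it is also the least length of a saturated chain from the identity to $x\vee y$ in the ASM weak order.

\begin{theorem}\label{thm:NP}
Given $x,y\in S_n$ and an integer $k$, it is NP-complete to decide whether $X_x\cap X_y$ has codimension at most $k$.
\end{theorem}

\subsection{Subword Complexes}
Let $\Q$ be a word in the simple transpositions of $S_n$. The \dfn{subword complex} $\Delta(\Q,w)$ consists of the sets of positions whose removal from $\Q$ leaves a word containing a reduced word for $w$. Knutson and Miller \cite{KM04} proved that every nonvoid subword complex is a ball or a sphere. Defant \cite{Defant} studied the unions $\bigcup_{w\in\Psi(A)}\Delta(\Q,w)$ and proved that they are vertex-decomposable under the gradedness hypothesis above. For $A=x\vee y$, this union is $\Delta(\Q,x)\cap\Delta(\Q,y)$. Without a hypothesis, its stable homotopy type is arbitrary.

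\begin{theorem}\label{thm:homotopy}
For every nonempty finite simplicial complex $K$, there exist permutations $x,y$ and a reduced word $\Q$ such that $\Delta(\Q,x)\cap\Delta(\Q,y)$ is homotopy equivalent to an iterated suspension of $K$.
\end{theorem}

\subsection{From Graphs to Permutations}
The \dfn{independence complex} $\Ind(H)$ of a finite graph $H$ has the independent sets of $H$ as its faces. Let $\delta(H)$ be the depth of the Stanley--Reisner ring $\KK[\Ind(H)]$. For a graph $G$, let $\widehat G$ be the graph obtained by replacing each edge with a path that has $30$ interior vertices. We will deduce the preceding theorems from the following one.

\begin{theorem}\label{thm:transfer}
Let $G=(V,E)$ be a nonempty graph with no isolated vertices, and let $n=2|V|+29|E|$. One can construct in polynomial time permutations $x,y,v\in S_n$ with the following properties.
\begin{enumerate}[(i)]
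\item The irreducible components of $X_x\cap X_y$ are in bijection with the maximal independent sets $D$ of $\widehat G$. The component corresponding to $D$ has codimension $\ell(v)-|D|$.
\item If $\Q$ is a reduced word for $v$, then $\Delta(\Q,x)\cap\Delta(\Q,y)$ is homotopy equivalent to $\Ind(\widehat G)$.
\item Over every field, $\depth\bigl(\RR_n/(I_x+I_y)\bigr)=n^2-\ell(v)+\delta(\widehat G)$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are global statements. To prove them, it is not enough to find $\Ind(\widehat G)$ near one point of $X_x\cap X_y$, because components that miss this point could determine the codimension and the depth. The construction is designed to give control of all common upper bounds of $x$ and $y$.

\subsection{Outline}
In \cref{sec:network}, we attach to $G$ a permutation $v$ and an alternating sign matrix $A$. We describe $\Psi(A)$ in \cref{sec:bounds}, and we write $A$ as a join of two permutations in \cref{sec:two}. \cref{sec:transfer} completes the proof of \cref{thm:transfer}. In \cref{sec:graphs}, we compute $\delta(\widehat G)$ and prove \cref{thm:depth,thm:NP,thm:homotopy}.

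\section{The Network of a Graph}\label{sec:network}

Rows are numbered from the top. We distinguish the \dfn{positions} of a matrix from its \dfn{cells}. The cell $(i,j)$, for $i,j\in[n-1]$, is the gap between rows $i$ and $i+1$ and columns $j$ and $j+1$. We regard $\rk_M$ as a function on cells. For a set $U$ of cells, let $\one_U$ be its indicator function, and let $\partial U$ be the matrix with corner sum function $\one_U$ and all row and column sums $0$. If $U$ is a rectangle, then $\partial U$ has $1$'s at the northwest and southeast corners of $U$, has $-1$'s at the other two corners, and is $0$ elsewhere.

Fix $G=(V,E)$ as in \cref{thm:transfer}. An \dfn{incidence} is a pair $f=(u,e)$ with $u\in e\in E$. Fix total orders on the vertices, the edges, and the incidences.

We call the $1$'s of the permutation matrix $v$ \dfn{dots}. A \dfn{run} is a sequence of dots, each one row above and one column to the right of its predecessor. The matrix $v$ is made of the following runs:
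\begin{itemize}
\item a run $\mathsf P_u=(q'_u,q_u)$ for each $u\in V$, and a run $\mathsf R_e=(r_e,r'_e)$ for each $e\in E$;
\item runs $\mathsf A_f=(a_f^1,\ldots,a_f^4)$, $\mathsf B_f=(b_f^1,\ldots,b_f^*)$, and $\mathsf C_f=(c_f^1,\ldots,c_f^4)$ for each incidence $f$.
\end{itemize}
Here $\mathsf B_f$ has length $4$ for one of the two incidences at each edge and length $7$ for the other, and $b_f^*$ is its last dot. There are $n=2|V|+29|E|$ dots. To define $v$, we specify the orders in which the runs occupy the rows and the columns.
\begin{itemize}
\item \emph{Rows, from top to bottom.} For each $e\in E$, list $\mathsf R_e$ and then $\mathsf C_f$ for each incidence $f$ at $e$. After this, for each $u\in V$, list $\mathsf B_f,\mathsf A_f$ for each incidence $f$ at $u$ in turn, and then $\mathsf P_u$.
\item \emph{Columns, from left to right.} For each $u\in V$, list $\mathsf P_u$ and then $\mathsf A_f$ for each incidence $f$ at $u$. After this, for each $e\in E$, list $\mathsf B_f,\mathsf C_f$ for each incidence $f$ at $e$ in turn, and then $\mathsf R_e$.
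\end{itemize}
Draw an \dfn{arc} from each dot of a run to the next one. For each incidence $f=(u,e)$, also draw the arcs
\[q_u\to a_f^1,\qquad a_f^4\to b_f^1,\qquad b_f^*\to c_f^1,\qquad c_f^4\to r_e.\]
Every arc points northeast. Of the four displayed arcs, the second joins adjacent rows, the third joins adjacent columns, and the other two are called \dfn{spokes}. Transposing the picture and reversing the arcs exchanges the roles of $V$ and $E$ in these rules. We will use this symmetry to halve case analyses.

Call two arcs adjacent if the head of one is the tail of the other. The resulting graph on the set of arcs is $\widehat G$. Indeed, the arc $q'_u\to q_u$ plays the role of $u$, and each edge $e$ contributes a path consisting of $13$ arcs, the arc $r_e\to r'_e$, and $16$ more arcs.

We partition the arcs into \dfn{stars}. The spokes at each $q_u$ form a star, the spokes at each $r_e$ form a star, and every other arc is a star by itself. The dots of a star are the endpoints of its arcs. A dot is \dfn{inner} unless it is some $q'_u$ or $r'_e$. An inner dot belongs to two stars, one containing its incoming arcs and one containing its outgoing arcs.

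The \dfn{box} of a path $d'\to d\to d''$ is the set of positions lying strictly between $d'$ and $d''$ in both coordinates.

\begin{lemma}\label{lem:box}
The only dot in the box of a path $d'\to d\to d''$ is $d$. If a star has a dot in a row that meets the box and a dot in a column that meets the box, then $d$ is a dot of that star.
\end{lemma}

\begin{proof}
This is clear if $d',d,d''$ occupy consecutive rows or consecutive columns. Otherwise, one of the two arcs is a spoke. By symmetry, assume it is $q_u\to a_f^1$. Apart from $d$, the dots in the rows that meet the box belong to runs $\mathsf A_{f'}$ and $\mathsf B_{f'}$ for later incidences $f'$ at $u$. Apart from $d$, the dots in the columns that meet the box belong to runs $\mathsf A_{f'}$ for earlier incidences $f'$ at $u$. These two sets of dots are disjoint. The only star that can meet both is the star of spokes at $q_u$, and $d$ is one of its dots.
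\end{proof}

For an arc $a$, let $\square(a)$ be the rectangle of cells between its endpoints. For a set $D$ of arcs, let $\square(D)=\bigcup_{a\in D}\square(a)$, and define
\[h_D=\rk_v+\sum_{S}\one_{\square(D\cap S)},\qquad M_D=v+\sum_S\partial\square(D\cap S),\]
where $S$ ranges over the stars. Thus, $h_D$ is the corner sum function of $M_D$.

Suppose $D\cap S$ consists of arcs from a dot $c$ to dots $z_1,\ldots,z_k$, listed from northwest to southeast. Then $\square(D\cap S)$ is a staircase. The matrix $\partial\square(D\cap S)$ has $-1$'s at $c,z_1,\ldots,z_k$ and has $1$'s at
\begin{equation}\label{eq:corners}
(\row z_1,\col c),\qquad(\row z_{l+1},\col z_l)\ \ (1\leq l<k),\qquad(\row c,\col z_k).
\end{equation}
For arcs with a common head, one transposes this description.

Let $A=M_D$, where $D$ is the set of all arcs. The row of an inner dot $d$ contains a $-1$ at $d$, a $1$ to its west from the incoming star, and a $1$ to its east from the outgoing star. The row of any other dot contains a single $1$. The columns are similar, so $A\in\ASM_n$.

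\begin{lemma}\label{lem:independent}
If $D$ is an independent set of $\widehat G$, then $M_D$ is a permutation $v_D$, and $\ell(v_D)=\ell(v)-|D|$. For independent sets $D$ and $D'$, we have $v_{D'}\leqb v_D$ if and only if $D\subseteq D'$.
\end{lemma}

\begin{proof}
Since $D$ is independent, each dot is touched by arcs of $D$ from at most one star. Hence, $M_D$ has no negative entries, so it is a permutation matrix.

Suppose $D\cup\{a\}$ is independent and $a\notin D$. Then $v_{D\cup\{a\}}=v_D+\partial U$ for a rectangle $U\subseteq\square(a)$. This lowers the length by exactly $1$ provided no $1$ of $v_D$ lies strictly inside $U$. If $a$ is not a spoke, then no position lies strictly inside $U$. If $a$ is a spoke, say $q_u\to a_f^1$, apply \cref{lem:box} to $q'_u\to q_u\to a_f^1$. A $1$ strictly inside $U$ would have to be one of the entries \eqref{eq:corners} for the star of $a$. However, $U$ extends from the row of $a_f^1$ only down to the next row containing such an entry, or to the row of $q_u$. This proves the length formula.

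Clearly $D\subseteq D'$ implies $h_D\leq h_{D'}$. For the converse, it suffices to find, for each arc $a$, a cell of $\square(a)$ that lies in the rectangle of no other arc. By symmetry, assume $a$ is the only arc entering its head. By \cref{lem:box}, no dot lies strictly inside the rectangle of an arc. Therefore, the cell immediately southwest of the head of $a$ works.
\end{proof}

\section{Common Upper Bounds}\label{sec:bounds}

For any set $D$ of arcs, let $F(D)=\{w\in S_n:\rk_w\leq h_D\}$. This is $\Psi(A)$ when $D$ is the set of all arcs, and it is $\Psi(v_D)$ when $D$ is independent. The next lemma is the key step.

\begin{lemma}\label{lem:split}
Let $D$ be a set of arcs, and let $d$ be an inner dot. Obtain $D^-$ from $D$ by deleting the arcs that leave $d$, and obtain $D^+$ by deleting the arcs that enter $d$. Let $D^0=D^-\cap D^+$. Then
\[F(D)=F(D^-)\cup F(D^+)\quad\text{and}\quad F(D^0)=F(D^-)\cap F(D^+).\]
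\end{lemma}

\begin{proof}
We have $h_{D^\pm}=h_{D^0}+\one_{U^\pm}$ and $h_D=h_{D^0}+\one_{U^-}+\one_{U^+}$. Here $U^-$ lies in the rectangles of the arcs entering $d$, and $U^+$ lies in the rectangles of the arcs leaving $d$. These two sets are disjoint, which gives the second identity. It is also clear that $F(D^\pm)\subseteq F(D)$.

Suppose some $w\in F(D)$ lies in neither $F(D^-)$ nor $F(D^+)$. Then $\rk_w$ exceeds $h_{D^0}$ at a cell $(i',j)\in U^-$ and at a cell $(i,j')\in U^+$. We have $i<i'$ and $j<j'$. The cells $(i,j)$ and $(i',j')$ are northwest and southeast of $d$, so $\rk_w\leq h_D=h_{D^0}$ at both of them. For a function $g$ on cells, put
\[\Lambda(g)=g(i,j)+g(i',j')-g(i,j')-g(i',j).\]
Then $\Lambda(\rk_M)$ is the sum of the entries of $M$ in $\Pi=(i,i']\times(j,j']$. As $\Lambda(\rk_w)\geq0$, we get $\Lambda(h_{D^0})\geq2$.

On the other hand, $\Pi$ contains $d$ and is contained in the box of a path $d'\to d\to d''$. By \cref{lem:box}, $\Lambda(\rk_v)=1$. The matrix $\partial\square(D^0\cap S)$ is supported in the rows and the columns of the dots of $S$, so the same lemma shows that stars not containing the dot $d$ contribute $0$ to $\Lambda(h_{D^0})$.

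Let $S$ be the outgoing star of $d$. If all arcs of $S$ leave $d$, then $D^0\cap S$ is empty. Otherwise, $S$ is the star of spokes at some $r_e$, and $\square(D^0\cap S)$ is a staircase with northeast corner $r_e$. The cell $(i,j')$ is southwest of $r_e$, and it is not in this staircase because it is in $U^+$. The other three cells lie weakly south and west of $(i,j')$, so they are not in the staircase either. Hence, $S$ contributes $0$. By symmetry, so does the incoming star of $d$. Thus, $\Lambda(h_{D^0})=1$, a contradiction.
\end{proof}

We now apply \cref{lem:split} at all inner dots. Let $C$ be the cube with one coordinate in $[0,1]$ for each inner dot. A nonempty face $\sigma$ of $C$ is a product of sets $\sigma_d$, each equal to $\{0\}$, $\{1\}$, or $[0,1]$. Say that the factor $\{0\}$ \dfn{kills} the arcs entering $d$, the factor $\{1\}$ kills the arcs leaving $d$, and the factor $[0,1]$ kills both. Let $D(\sigma)$ be the set of arcs that are not killed. It is independent in $\widehat G$, and $D(\tau)\supseteq D(\sigma)$ whenever $\tau\subseteq\sigma$. For $w\in S_n$, let $C_w$ be the subcomplex of $C$ formed by the faces $\sigma$ with $v_{D(\sigma)}\leqb w$.

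\begin{proposition}\label{prop:cube}
The complex $C_w$ is contractible if $w\in\Psi(A)$ and is empty otherwise.
\end{proposition}

\begin{proof}
The second claim holds because $A\leqb v_D$ for every independent set $D$. Let $w\in\Psi(A)$, and order the inner dots. For a face $\sigma$ of $[0,1]^k$, let $D(\sigma)$ be the set of arcs not killed by its factors, which are assigned to the first $k$ inner dots. Let $C_w^k$ be the subcomplex of $[0,1]^k$ formed by the faces $\sigma$ with $w\in F(D(\sigma))$. Then $C_w^0$ is a point, and the last of these complexes is $C_w$.

Forgetting the last coordinate maps $C_w^k$ to $C_w^{k-1}$. By \cref{lem:split}, the fiber $J_\sigma$ over a relative interior point of a face $\sigma$ of $C_w^{k-1}$ is $\{0\}$, $\{1\}$, or $[0,1]$. Moreover, $J_\tau\supseteq J_\sigma$ for $\tau\subseteq\sigma$. Hence, for $t\in J_\sigma$, the preimage of the closed face $\sigma$ deformation retracts onto $\sigma\times\{t\}$. A poset map for which all principal order ideals have contractible preimages is a homotopy equivalence \cite[Theorem~10.5]{Bjorner}. Applying this to the face posets gives $C_w^k\simeq C_w^{k-1}$.
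\end{proof}

For an independent set $D$, the faces $\sigma$ with $D(\sigma)\supseteq D$ are the faces of one nonempty face $Z_D$ of $C$. For other sets $D$, there are no such $\sigma$, and we put $Z_D=\varnothing$. Let $N[D]$ denote the closed neighborhood of $D$ in $\widehat G$. For independent $D$, the nerve theorem \cite[Theorem~10.6]{Bjorner} gives
\begin{equation}\label{eq:nerve}
Z'_D:=\bigcup_{a\notin D}Z_{D\cup\{a\}}\ \simeq\ \Ind(\widehat G-N[D]).
\end{equation}
The faces of $Z_D$ that are not in $Z'_D$ are exactly those with $D(\sigma)=D$.

\section{Two Permutations}\label{sec:two}

\begin{proposition}\label{prop:join}
There exist $x,y\in S_n$, computable in polynomial time, such that $A=x\vee y$.
\end{proposition}

\begin{proof}
At each inner dot $d$, the matrix $A$ has a $-1$ with one $1$ in each of the four compass directions. The \dfn{$\NW$ flap} of $d$ is the rectangle of cells with corners at $d$ and at the $1$'s north and west of $d$. The \dfn{$\SE$ flap} is defined in the same way using the $1$'s south and east of $d$. If $U$ is a flap of $d$, then adding $\partial U$ to $A$ cancels the $-1$ at $d$, uses up two $1$'s, and creates a $1$ at the fourth corner of $U$. We call this corner the \dfn{tip} of $U$.

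Label each inner dot $\NW$ or $\SE$ as follows.
\begin{itemize}
\item The dots $q_u$, $r_e$, $b_f^1$, $b_f^*$ are labeled $\NW$, and the dots $a_f^4$, $c_f^1$ are labeled $\SE$.
\item For each $u$, the labels of the dots $a_f^1$ alternate as $f$ runs through the incidences at $u$. For each $e$, the labels of the two dots $c_f^4$ with $f$ at $e$ are opposite.
\item In a run of length $4$, the first two dots have opposite labels, as do the last two. In a run of length $7$, the labels alternate.
\end{itemize}
To build $x$, choose at each inner dot the flap named by its label. To build $y$, choose the other flap. In either case, begin by adding $\partial U$ to $A$ for every chosen flap $U$.

The result has a negative entry only where a $1$ of $A$ has been used twice. By \eqref{eq:corners}, this happens in only two ways.
\begin{enumerate}[(1)]
\item The two ends of an arc choose flaps of the same type, and the $1$ is a corner of the rectangle of that arc. The arc is then a spoke or the middle arc of a run of length $4$.
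\item The outer ends of two consecutive spokes choose the $\SE$ flap and the $\NW$ flap, respectively, and the $1$ is the concave corner between them.
\end{enumerate}
No flap is involved in two such events. Indeed, each flap involved shares its other $1$ with a dot that has the opposite label and is adjacent to it in its run, or with a dot that is not inner. In each event, the doubly used position and the two tips are three corners of a single cell $c$. In case (1), add $\partial\{c\}$. In case (2), where $c$ is the intersection of the two flaps, subtract $\partial\{c\}$. This correction cancels the negative entry, removes the two tips, and creates one new $1$. We obtain nonnegative integer matrices $x$ and $y$ with all row and column sums $1$, that is, permutations.

The function $\rk_x-\rk_A$ is nonnegative. It is supported on the flaps chosen for $x$ and the cells added in case (1). The same holds for $y$. It remains to check that the two supports are disjoint. Up to symmetry, the flaps have the following shapes.
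\begin{itemize}
\item The $\SE$ flap of $a_f^4$ and the $\NW$ flap of $b_f^1$ are the horizontal strips directly below and directly above $\square(a_f^4\to b_f^1)$. Call these and their vertical counterparts \emph{long}.
\item Consider the staircase formed by the rectangles of the spokes at $q_u$. The flaps of $q_u$ are the strips along its left side and its bottom. The flaps of $a_f^1$ are the strips along the top and the right side of the step at $a_f^1$.
\item Every other flap is a single cell diagonally adjacent to its dot.
\end{itemize}
A cell added in case (1) is either diagonally adjacent to the rectangle of the middle arc of a run or diagonally adjacent to the northwest or southeast corner of a staircase. Comparing this list with the row and column orders in \cref{sec:network}, we see that the added cells are distinct and lie in no flap. We also see that two flaps meet only if they are a horizontal and a vertical long flap or the two strips at a concave corner of a staircase. All long flaps are chosen for $x$. The two strips at a concave corner are flaps of opposite types belonging to dots with opposite labels, so they are chosen for the same permutation. Hence, $\min(\rk_x,\rk_y)=\rk_A$.
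\end{proof}

\begin{example}
The following smaller network shows both corrections. Take $v=54387621$, with arcs along its three runs and with spokes from $(7,2)$ to $(3,3)$ and $(6,6)$. Then
\[A=\left(\begin{smallmatrix}
0&0&0&1&0&0&0&0\\
0&0&1&-1&1&0&0&0\\
0&1&-1&1&0&0&0&0\\
0&0&0&0&0&0&1&0\\
0&0&0&0&0&1&-1&1\\
0&0&1&0&0&-1&1&0\\
1&-1&0&0&0&1&0&0\\
0&1&0&0&0&0&0&0
\end{smallmatrix}\right).\]
Label $(7,2)$, $(2,4)$, $(6,6)$ by $\NW$, and label $(3,3)$, $(5,7)$ by $\SE$. Case (2) occurs for $x$ at position $(6,3)$, and case (1) occurs for $y$ at position $(7,6)$. We get $A=35174862\vee42568317$.
\end{example}

\section{Subword Complexes and Depth}\label{sec:transfer}

This section proves \cref{thm:transfer} for the permutations $v,x,y$ constructed above. We use two facts about the Demazure product $\Dem$ of a word. First, a word $\mathsf P$ contains a reduced word for $w$ if and only if $w\leqb\Dem(\mathsf P)$. Second, $\Delta(\Q,w)$ is a ball if $w<_{\mathsf B}\Dem(\Q)$. See \cite[Section~3]{KM04}.

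Fix an antidiagonal term order on $\RR_n$. By \cite[Theorem~B]{KM05}, each $\init(I_u)$ with $u\in S_n$ is the Stanley--Reisner ideal of a subword complex for one fixed word. Therefore, to each monomial $\mu$ we can assign a permutation $w(\mu)$, the Demazure product of the letters outside the support of $\mu$, such that
\begin{equation}\label{eq:monomial}
\mu\notin\init(I_u)\quad\text{if and only if}\quad u\leqb w(\mu).
\end{equation}
We also have $\init(I_A)=\bigcap_{u\in\Psi(A)}\init(I_u)$ by \cite[Proposition~3.8]{AFHKKL}. Thus, $\mu\notin\init(I_A)$ if and only if $w(\mu)\in\Psi(A)$.

Define a cochain complex $\mathcal C$ by
\[\mathcal C^j=\bigoplus_{\dim\sigma=j}\RR_n/I_{v_{D(\sigma)}},\]
where $\sigma$ ranges over the faces of the cube $C$. The differential is given by the natural surjections, multiplied by the incidence signs of $C$. The next proof is the usual one for cellular resolutions (see \cite[Chapter~4]{MS05}).

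\begin{lemma}\label{lem:exact}
The sequence $0\to\RR_n/I_A\to\mathcal C^0\to\mathcal C^1\to\cdots$ is exact.
\end{lemma}

\begin{proof}
In each degree, filter every term using the term order. The filtration is finite, and its subquotients are indexed by monomials $\mu$. By \eqref{eq:monomial}, the subquotient at $\mu$ is the augmented cellular cochain complex of $C_{w(\mu)}$ if $w(\mu)\in\Psi(A)$, and it is zero otherwise. These complexes are exact by \cref{prop:cube}.
\end{proof}

For a simplicial complex $\Delta$, let
\[\eta(\Delta)=\inf\{j:\widetilde H^{j-1}(\Delta;\KK)\neq0\}\in\mathbb Z_{\geq0}\cup\{\infty\}.\]
In particular, $\eta(\{\varnothing\})=0$. For a graph $H$, write $\eta(H)=\eta(\Ind(H))$. Hochster's formula \cite[Theorem~5.3.8]{BH} says that
\begin{equation}\label{eq:hochster}
\delta(H)=\min_{T\in\Ind(H)}\bigl(|T|+\eta(H-N[T])\bigr).
\end{equation}

\begin{proof}[Proof of \cref{thm:transfer}]
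By \cref{prop:join}, $I_x+I_y=I_A$. By \cref{prop:cube}, $\Psi(A)$ is the union of the sets $\Psi(v_D)$ for $D$ independent. Part (i) now follows from \cref{lem:independent} and \eqref{eq:primes}.

For part (ii), let $\Delta=\Delta(\Q,x)\cap\Delta(\Q,y)$. A set $P$ of positions is a face of $\Delta$ if and only if $\Dem(\Q\setminus P)\in\Psi(A)$. Consider the pairs $(P,\sigma)$ in which $P$ is a nonempty face of $\Delta$, $\sigma$ is a face of $Z'_\varnothing$, and $v_{D(\sigma)}\leqb\Dem(\Q\setminus P)$. They form an order ideal in the product of the two face posets. For fixed $\sigma$, we have $v_{D(\sigma)}<_{\mathsf B}v$, so the corresponding sets $P$ are the nonempty faces of the ball $\Delta(\Q,v_{D(\sigma)})$. For fixed $P$, the permutation $w=\Dem(\Q\setminus P)$ is shorter than $v$. Hence, $C_w\subseteq Z'_\varnothing$, and the corresponding faces $\sigma$ form the contractible complex $C_w$. If an order ideal in a product of two posets has contractible fibers in both directions, then the two posets are homotopy equivalent \cite[Theorem~10.10]{Bjorner}. By \eqref{eq:nerve}, we conclude that $\Delta\simeq Z'_\varnothing\simeq\Ind(\widehat G)$. (Armstrong and Hersh \cite{AH} used a similar fiber argument to relate subword complexes to Bruhat order.)

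For part (iii), write $\eta_D=\eta(\widehat G-N[D])$. Filter $\mathcal C$ by the subcomplexes formed by the summands with $|D(\sigma)|\leq k$. The subquotients are direct sums of the complexes
\[\mathcal C_D=(\RR_n/I_{v_D})\otimes_\KK C^\bullet(Z_D,Z'_D;\KK),\]
where $D$ is independent and $C^\bullet$ denotes relative cellular cochains. Since $Z_D$ is contractible, \eqref{eq:nerve} shows that the first nonzero cohomology of the pair $(Z_D,Z'_D)$ is in degree $\eta_D$. The ring $\RR_n/I_{v_D}$ is Cohen--Macaulay of dimension $n^2-\ell(v)+|D|$. Therefore, the local hypercohomology of $\mathcal C_D$ at the homogeneous maximal ideal vanishes in degrees less than $n^2-\ell(v)+|D|+\eta_D$. By \cref{lem:exact} and \eqref{eq:hochster},
\[\depth(\RR_n/I_A)\geq n^2-\ell(v)+\delta(\widehat G).\]

For the reverse inequality, choose $D$ maximal under inclusion among the independent sets that minimize $|D|+\eta_D$. Localize at the prime $\mathfrak p=I_{v_D}$. By \cref{lem:independent}, $(\mathcal C_{D'})_{\mathfrak p}$ vanishes unless $D'\supseteq D$, so $(\mathcal C_D)_{\mathfrak p}$ is a subcomplex of $\mathcal C_{\mathfrak p}$. For $D'\supseteq D$, the ring $(\RR_n/I_{v_{D'}})_{\mathfrak p}$ is Cohen--Macaulay of dimension $|D'|-|D|$. The local hypercohomology of $(\mathcal C_{D'})_{\mathfrak p}$ at $\mathfrak p$ thus begins in degree $|D'|-|D|+\eta_{D'}$. This degree equals $\eta_D$ for $D'=D$ and is larger for $D'\supsetneq D$. It follows that $(\RR_n/I_A)_{\mathfrak p}$ has depth $\eta_D$. By the Auslander--Buchsbaum formula, it has projective dimension
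\[\ell(v_D)-\eta_D=\ell(v)-\delta(\widehat G).\]
The projective dimension of $\RR_n/I_A$ is at least this large, so $\depth(\RR_n/I_A)\leq n^2-\ell(v)+\delta(\widehat G)$.
\end{proof}

\begin{remark}
The proof shows that the projective dimension is attained at the generic point of $X_{v_D}$, which is an invertible matrix. The open set $X_A\cap\mathrm{GL}_n$ is a Borel bundle over an intersection of two Schubert varieties in the flag variety. Hence, \cref{thm:depth,thm:NP} also hold for such intersections, with depth meaning the least depth at a closed point.
\end{remark}

\section{Subdivided Graphs}\label{sec:graphs}

We begin with three facts about $\delta$.

\begin{lemma}\label{lem:basic}
Let $u$ be a vertex of a graph $H$.
\begin{enumerate}[(a)]
\item We have $\delta(H-N[u])\geq\delta(H)-1$. If $U$ is a clique, then $\delta(H-U)\geq\delta(H)-1$.
\item If $H^+$ is obtained by attaching a new leaf at $u$, then
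\[\delta(H^+)=1+\min\{\delta(H-N[u]),\delta(H-u)\}\geq\delta(H).\]
\item Attaching at $u$ a pendant path with three new vertices increases $\delta$ by exactly $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) follows from \eqref{eq:hochster}. The ideal of $\KK[\Ind(H)]$ generated by the variable of $u$ is isomorphic to a polynomial extension of $\KK[\Ind(H-N[u])]$ in one variable. Its depth is $1+\delta(H-N[u])\geq\delta(H)$. The kernel of $\KK[\Ind(H)]\to\KK[\Ind(H-U)]$ is the direct sum of these ideals over the vertices of $U$, which gives the second inequality.

In $\KK[\Ind(H^+)]$, the ideal generated by the variable of $u$ has depth $1+\delta(H-N[u])$, and the quotient by it has depth $1+\delta(H-u)$. So $\delta(H^+)$ is at least the smaller of these numbers. It is at most each of them by (a), applied to $u$ and to the leaf. This proves (b). For (c), apply (b) to the last vertex of the path. The new value of $\delta$ is $1+\min\{\delta(H),\delta(H^+)\}=1+\delta(H)$.
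\end{proof}

The first assertion of the next lemma is due to Csorba \cite{Csorba}. B\i y\i ko\u{g}lu and Civan \cite{BC} studied the effect of the same operation on regularity.

\begin{lemma}\label{lem:subdivide}
Let $uu'$ be an edge of a graph $H$. Obtain $H^-$ by deleting this edge, and obtain $H'$ by replacing it with a path $u,a,b,c,u'$. Then $\Ind(H')$ is homotopy equivalent to the suspension of $\Ind(H)$, and
\[\delta(H')=1+\min\{\delta(H),\delta(H^-)\}.\]
\end{lemma}

\begin{proof}
Write $\st$ for closed stars in $\Ind(H')$. Let $\Delta_1=\st(b)$ and $\Delta_2=\st(a)\cup\st(c)$. Then $\Delta_1\cup\Delta_2=\Ind(H')$ and $\Delta_1\cap\Delta_2=\Ind(H)$. Since $\st(a)\cap\st(c)=\st(\{a,c\})$, both $\Delta_1$ and $\Delta_2$ are contractible. This proves the first assertion.

The ring $\KK[\Delta_1]$ has depth $1+\delta(H^-)$. The link of $a$ is the independence complex of $H-u$ with a leaf attached at $u'$. By \cref{lem:basic},
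\[\depth\KK[\st(a)]=2+\min\{\delta(H-N[u']),\delta(H-u-u')\}\geq1+\delta(H).\]
The same bound holds for $\st(c)$, and it holds for $\st(\{a,c\})$, whose depth is $2+\delta(H-u-u')$. The Mayer--Vietoris sequence gives $\depth\KK[\Delta_2]\geq1+\delta(H)$. Now consider
\[0\to\KK[\Ind(H')]\to\KK[\Delta_1]\oplus\KK[\Delta_2]\to\KK[\Ind(H)]\to0.\]
If $\delta(H^-)\geq\delta(H)$, then the middle term has depth greater than $\delta(H)$, so $\delta(H')=1+\delta(H)$. Otherwise, the sequence gives $\delta(H')\geq1+\delta(H^-)$, and \cref{lem:basic}(a) applied to $b$ gives equality.
\end{proof}

Let $\delta^*(G)$ be the minimum of $\delta(H)$ over all spanning subgraphs $H$ of $G$.

\begin{proposition}\label{prop:star}
For every graph $G=(V,E)$, we have $\delta(\widehat G)=10|E|+\delta^*(G)$.
\end{proposition}

\begin{proof}
In the notation of \cref{lem:subdivide}, let $H_k$ be obtained by giving $uu'$ exactly $3k$ interior vertices. We get $H_{k+1}$ by applying that lemma to the last edge of this path in $H_k$. Deleting that edge instead leaves $H^-$ with a pendant path on $3k$ vertices, for which $\delta$ equals $k+\delta(H^-)$ by \cref{lem:basic}(c). By induction, $\delta(H_k)=k+\min\{\delta(H),\delta(H^-)\}$ for $k\geq1$. Apply this with $k=10$ to each edge of $G$ in turn.
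\end{proof}

The minimum over subgraphs in \cref{prop:star} could hide any torsion in $\Ind(G)$. To prevent this, we use complexes with complete $1$-skeleta. We rely on a standard description of independence complexes of bipartite graphs \cite{NR09,DK14}. Suppose $H$ is bipartite with nonempty parts $I$ and $J$. Let $L_j\subseteq I$ be the set of nonneighbors of $j\in J$ in $I$, and let $L$ be the complex generated by the sets $L_j$. Then
\begin{equation}\label{eq:bipartite}
\Ind(H)\simeq\Sigma L,\qquad\text{so}\qquad\eta(H)=1+\eta(L).
\end{equation}
Indeed, $\Ind(H)$ is the union of the simplex on $I$ and the contractible complex $\bigcup_{j\in J}\st(j)$, and these two meet in $L$.

\begin{lemma}\label{lem:gamma}
Let $K$ be a $2$-dimensional simplicial complex on a set $I$ with $|I|\geq4$. Suppose that every two vertices span an edge and that the link of every vertex is connected. Let $J$ consist of $|I|$ copies of each nonempty face of $K$. Let $\Gamma$ be the bipartite graph in which $i\in I$ is adjacent to $j\in J$ when $i$ is not in the face $j$. Then
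\[\delta^*(\Gamma)=\begin{cases}3&\text{if }H^1(K;\KK)\neq0,\\4&\text{if }H^1(K;\KK)=0.\end{cases}\]
\end{lemma}

\begin{proof}
Choosing a spanning subgraph $H$ of $\Gamma$ amounts to enlarging each face $j\in J$ to a set $L_j\subseteq I$. We examine the terms of \eqref{eq:hochster}.

First take $T=\varnothing$. The complex $L$ in \eqref{eq:bipartite} contains $K$ and has the same $1$-skeleton. Hence, $L$ is connected and $H^1(L;\KK)$ embeds in $H^1(K;\KK)$. Thus, $\eta(H)\geq3$, and $\eta(H)\geq4$ if $H^1(K;\KK)=0$. If $H^1(K;\KK)\neq0$, then $\eta(\Gamma)=3$. By enlarging the copies of each edge to all the triples that contain it, we can also make $L$ the complete $2$-skeleton on $I$, and then $\eta(H)=4$.

It remains to prove that $|T|+\eta(H-N[T])\geq4$ for every independent set $T$ with $1\leq|T|\leq3$. Let $T_I=T\cap I$ and $T_J=T\cap J$. Let $I'$ and $J'$ be the two parts of $H-N[T]$. Every nonempty face of $K$ has a copy outside $T_J$. So if $J'$ is empty, then $T_I\notin K$, which forces $|T_I|=3$, $T_J=\varnothing$, and $I'=I\setminus T_I\neq\varnothing$. If exactly one of $I'$ and $J'$ is empty, then $\eta(H-N[T])=\infty$. We may therefore assume both are nonempty.

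Let $L'$ be the complex that \eqref{eq:bipartite} associates to $H-N[T]$. It contains every $\tau\subseteq I'$ with $\tau\cup T_I\in K$. We need $\eta(L')\geq3-|T|$, which is trivial if $|T|=3$. If $T_J\neq\varnothing$, then $L'$ contains all subsets of $I'$ of size at most $2-|T_I|$, so $\eta(L')\geq2-|T_I|\geq3-|T|$. If $T_J=\varnothing$, then $I'=I\setminus T$, and $L'$ contains the link of $T$ in $K$. For $|T|=1$, this link is a connected graph on all of $I'$, so $\eta(L')\geq2$. For $|T|=2$, the link has a vertex, because the vertex links of $K$ have no isolated points. So $\eta(L')\geq1$.
\end{proof}

We can now prove the three theorems stated at the start of the paper.

\begin{proof}[Proof of \cref{thm:depth}]
For a prime $p$, triangulate the space obtained by attaching a disk to a circle along a map of degree $p$. Every vertex link is connected. As long as two vertices do not span an edge, choose two such vertices with a common neighbor, and add the edge between them together with the triangle through that neighbor. This changes neither the homotopy type nor the connectedness of the links. We arrive at a complex $K_p$ that satisfies the hypotheses of \cref{lem:gamma}, and $H^1(K_p;\KK)\neq0$ if and only if $\operatorname{char}\KK=p$. Let $\Gamma_p$ be the corresponding graph. It has no isolated vertices.

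If $\gamma$ is identically zero, take $x=y$. Otherwise, let $G=(V,E)$ be the disjoint union of $\gamma(p)$ copies of $\Gamma_p$ for each $p$. Depth is additive under tensor products over $\KK$, so $\delta$ and $\delta^*$ are additive under disjoint unions. By \cref{thm:transfer}(iii), \cref{prop:star}, and \cref{lem:gamma},
\[\depth\bigl(\RR_n/(I_x+I_y)\bigr)=n^2-\ell(v)+10|E|+4\sum_p\gamma(p)-\gamma(\operatorname{char}\KK).\qedhere\]
\end{proof}

\begin{proof}[Proof of \cref{thm:NP}]
A common upper bound of length at most $k$ is a certificate, so the problem is in NP. Let $\alpha$ denote the independence number, which is NP-hard to compute for graphs without isolated vertices. Poljak \cite{Poljak} observed that giving an edge two interior vertices increases $\alpha$ by exactly $1$. Hence, $\alpha(\widehat G)=\alpha(G)+15|E|$. By \cref{thm:transfer}(i), the codimension of $X_x\cap X_y$ is $\ell(v)-15|E|-\alpha(G)$.
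\end{proof}

\begin{proof}[Proof of \cref{thm:homotopy}]
If $K$ is a simplex, replace it with a path that has two edges. Let $G=(V,E)$ be the incomparability graph of the poset of nonempty faces of $K$. It has no isolated vertices, and $\Ind(G)$ is the barycentric subdivision of $K$. By \cref{thm:transfer}(ii) and \cref{lem:subdivide},
\[\Delta(\Q,x)\cap\Delta(\Q,y)\simeq\Ind(\widehat G)\simeq\Sigma^{10|E|}K.\qedhere\]
\end{proof}

\section{AI Usage}
A large language model found the constructions and proofs in this article and wrote the text. No step relies on a computer calculation.

\end{document}
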